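\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=2cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title{Root strings and the chromatic number of algebraic Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chromatic number; Chevalley groups; split torus; quasirandom groups.}
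\subjclass[2020]{05C15, 20C33, 20G40}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bardestani and Mallahi-Karai that
the Cayley graph defined over $\FF_q$ by a geometrically irreducible
subvariety of codimension $m$ in a simple, simply-connected Chevalley group
of rank $r$ has chromatic number $\gg q^{(r-m)/2}$ in large characteristic.
The Landazuri--Seitz theorem is replaced by an elementary observation: the
weights of the split torus in a non-trivial complex representation fill a
whole coset of the root lattice. Apart from the basic structure of Chevalley
groups, the only outside input is the Lang--Weil estimate.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $\rG$ is a finite group and that $S\subseteq\rG\setminus\{\Id\}$
is closed under inversion. Joining $x$ to $xs$ for all $x\in\rG$ and $s\in S$
gives the Cayley graph $\Cay(\rG,S)$. Its chromatic number
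$\chi(\Cay(\rG,S))$ is the smallest number of colors with which the vertices
can be colored so that no edge is monochromatic. Babai~\cite{Babai} looked
for generating sets that make this number small, and Alon~\cite{Alon}
estimated it for random $S$.

Bardestani and Mallahi-Karai~\cite{BMK} considered sets $S$ given by
polynomial equations. Let $\GG\subseteq\GL_n$ be a Chevalley group scheme
over $\ZZ$. Let $\tilde{\bS}\subseteq\GG$ be cut out by finitely many integer
polynomials in the matrix entries, at least one of which does not vanish at
$\Id$. For a power $q$ of a prime $p$, put
\[
\G_{\GG,\bS}(\FF_q)=\Cay(\GG(\FF_q),\bS(\FF_q)),\qquad
\bS(\FF_q)=\tilde{\bS}(\FF_q)\cup\tilde{\bS}(\FF_q)^{-1}.
\]
The motivating example is $\GG=\SL_n$ with the equation $\det(I+x)=0$, where
two matrices are joined when their sum is singular. For the corresponding
graph on $\GL_n(\FF_q)$, with $q$ odd, Tomon~\cite{Tomon} had obtained the
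lower bound $(q/4)^{\lfloor n/2\rfloor}$.

The purpose of this paper is to give a simpler proof of the main theorem
of~\cite{BMK}.

\begin{theorem}[{\cite[Theorem 1.1]{BMK}}]\label{main}
Suppose that $\GG$ is simple and simply-connected of rank $r$, and that the
generic fiber of $\tilde{\bS}$ is geometrically irreducible of codimension
$m$. Then, for every prime $p$ outside a finite set and every power $q$
of $p$,
\[
\chi(\G_{\GG,\bS}(\FF_q))\geq \frac{1}{\sqrt{r+2}}\;q^{\frac{r-m}{2}}.
\]
\end{theorem}

In~\cite{BMK} the constant is an unspecified function of $\dim\GG$, $r$ and
$m$. The proof there combines the Lang--Weil estimate and Gowers' mixing
inequality~\cite{Gowers} with the fact that non-trivial representations of
$\GG(\FF_q)$ have dimension $\gg q^r$. This last fact carries all the group
theory. It is deduced from the quasisimplicity of $\GG(\FF_q)$ and the
theorem of Landazuri and Seitz~\cite{LS} on projective representations, which
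is proved one family of groups at a time. The uniform alternative of
Bardestani, Karimianpour, Mallahi-Karai and Salmasian~\cite{BKMS} builds a
Heisenberg subgroup from Chevalley's commutator formula and applies the
Stone--von Neumann theorem. It also uses a table of the dimensions of these
subgroups, and the simplicity theorem to pass from faithful representations
to non-trivial ones.

We use none of this group theory. The split torus already has $(q-1)^r$
characters, and we show directly that a fixed proportion of them must occur.

\begin{proposition}\label{weights}
Let $\GG$ be as in Theorem~\ref{main}, let $q\geq7$ be a prime power, and let
$V$ be a finite-dimensional complex representation on which $\GG(\FF_q)$ acts
non-trivially. Then the characters of the split torus that occur in $V$
include a full coset of the subgroup generated by the roots. In particular,
\[
\dim V\geq\frac{(q-1)^r}{r+1}.
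\]
\end{proposition}

The idea is that a weight whose $i$-th coordinate is non-zero remains a
weight after any multiple of the $i$-th simple root is added to it. Since the
Dynkin diagram is connected, these moves reach the whole coset. The argument
looks at only one root subgroup at a time, and is the same for all root
systems. A standard eigenvalue computation, which we include, then gives
Theorem~\ref{main}.

\begin{remark}
For $r=1$ the argument is the familiar proof of Frobenius' bound $(q-1)/2$ by
restriction to the Borel subgroup; see~\cite[Section 3.5]{DSV}. The step to
higher rank imitates the root strings of highest weight
theory~\cite[Sections 13.4 and 21.3]{Humphreys}. The closest statement to
Proposition~\ref{weights} that we know is due to Heide, Saxl, Tiep and
Zalesski~\cite[Theorem 1.7]{HSTZ}. Outside a family of unitary groups, they
find, type by type, a maximal torus all of whose characters above the central
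character occur in each non-trivial irreducible representation. The
Clifford-theoretic device behind our Lemma~\ref{string} is standard, and
appears as~\cite[Lemma 2.3]{HSTZ}.
\end{remark}

\begin{remark}
Outside types $A$ and $C$, the dimension bounds of~\cite{BKMS,LS} have
exponents larger than $r$. We do not recover these, and Theorem~\ref{main}
does not need them. We do keep the point count used in~\cite{BMK}. Some input
of this kind is unavoidable, since for $r>m$ the theorem implies that
$\tilde{\bS}(\FF_p)\neq\emptyset$ for all large $p$.
\end{remark}

Proposition~\ref{weights} is proved in Section~\ref{sec-weights}, and
Theorem~\ref{main} in Section~\ref{sec-color}.

\section{Weights of the split torus}\label{sec-weights}

Write $\rG=\GG(\FF_q)$, and let $T$ be the group of $\FF_q$-points of the
standard split maximal torus. Each root $\alpha$ gives a homomorphism
$\alpha:T\to\FF_q^*$ and a root subgroup
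$X_\alpha=\{x_\alpha(s):s\in\FF_q\}\cong(\FF_q,+)$. Let
$\alpha_1,\dots,\alpha_r$ be the simple roots, $h_i:\FF_q^*\to T$ their
coroots, and $(c_{ij})$ the Cartan matrix, so that
$\alpha_i(h_j(a))=a^{c_{ij}}$. We need three textbook properties of
simply-connected Chevalley groups~\cite[Sections 3 and 5]{Steinberg}:
\begin{enumerate}
\item[(a)] $t\,x_\alpha(s)\,t^{-1}=x_\alpha(\alpha(t)s)$ for $t\in T$ and
$s\in\FF_q$;
\item[(b)] the subgroups $X_{\pm\alpha_1},\dots,X_{\pm\alpha_r}$ generate $\rG$;
\item[(c)] $h_i$ takes values in $\langle X_{\alpha_i},X_{-\alpha_i}\rangle$,
and $(a_1,\dots,a_r)\mapsto\prod_i h_i(a_i)$ is an isomorphism
$(\FF_q^*)^r\to T$.
\end{enumerate}
For $\SL_{r+1}$, the torus $T$ is diagonal, $X_{\pm\alpha_i}$ consist of the
elementary matrices in positions $(i,i+1)$ and $(i+1,i)$, and $h_i(a)$ has
$a$ and $a^{-1}$ in the diagonal positions $i$ and $i+1$.

Fix an injective homomorphism $\iota:\FF_q^*\to\CC^*$. By (c), the complex
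characters $e^\mu$ of $T$ are indexed by the vectors
\[
\mu=(\mu_1,\dots,\mu_r)\in(\ZZ/(q-1)\ZZ)^r,\qquad\text{where}\quad
e^\mu(h_j(a))=\iota(a)^{\mu_j}.
\]
The character $\iota\circ\alpha_i$ corresponds to the row
$(c_{i1},\dots,c_{ir})$, which we also denote by $\alpha_i$. A non-zero
vector $v$ in a representation $V$ of $\rG$ has \emph{weight} $\mu$ if
$tv=e^\mu(t)v$ for all $t\in T$. Let $\Omega$ be the set of weights of $V$.
The space $V$ is spanned by weight vectors, and $\dim V\geq|\Omega|$.

\begin{lemma}\label{string}
Let $v\in V$ have weight $\mu$. If $X_{\alpha_i}$ or $X_{-\alpha_i}$ does not
fix $v$, then $\mu+\ZZ\alpha_i\subseteq\Omega$. In particular,
\begin{equation}\label{move}
\mu\in\Omega\ \text{ and }\ \mu_i\neq0\quad\Longrightarrow\quad
\mu+\ZZ\alpha_i\subseteq\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\alpha=\pm\alpha_i$ such that $X_\alpha$ does not fix $v$, and let
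$K\subseteq T$ be the kernel of $\alpha$. Decompose $V=\bigoplus_\psi V_\psi$,
where $\psi$ runs over the additive characters of $\FF_q$ and $x_\alpha(s)$
acts on $V_\psi$ by $\psi(s)$. Then $v$ has a non-zero component
$u\in V_\psi$ with $\psi\neq1$.

By (a), for $t\in T$ the vector $tu$ lies in the summand belonging to
$s\mapsto\psi(\alpha(t)^{-1}s)$. If $t\notin K$, this character differs from
$\psi$, because $(\alpha(t)^{-1}-1)s$ runs over all of $\FF_q$. If $t\in K$,
then $t$ preserves every summand, so $tv=e^\mu(t)v$ gives $tu=e^\mu(t)u$.

Now let $\nu\in\mu+\ZZ\alpha_i$, so that $e^\nu=e^\mu$ on $K$. The component
in $V_\psi$ of
\[
w=\sum_{t\in T}e^\nu(t)^{-1}\,tu
\]
is therefore $|K|u\neq0$. Since $tw=e^\nu(t)w$ for all $t\in T$, we get
$\nu\in\Omega$.

Finally, if $\mu_i\neq0$ then some $h_i(a)$ moves $v$. By (c), one of
$X_{\pm\alpha_i}$ moves $v$ as well, which gives~\eqref{move}.
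\end{proof}

\begin{proof}[Proof of Proposition~\ref{weights}]
As $\rG$ acts non-trivially, (b) shows that some weight vector, say of weight
$\omega$, is moved by some $X_{\pm\alpha_i}$. The Dynkin diagram is
connected, so we may number its nodes so that this node comes first and every
node $j>1$ is adjacent to an earlier one. Put
$Q_j=\ZZ\alpha_1+\dots+\ZZ\alpha_j\subseteq(\ZZ/(q-1)\ZZ)^r$. We prove by
induction that $\omega+Q_j\subseteq\Omega$. The case $j=1$ is
Lemma~\ref{string}.

Let $j>1$ and choose a neighbor $i<j$, so that $c_{ij}\in\{-1,-2,-3\}$. Given
$\mu\in\omega+Q_{j-1}$ and $k\in\ZZ$, we must show that
$\mu+k\alpha_j\in\Omega$. For $\ell\in\ZZ/(q-1)\ZZ$ consider the two steps
\[
\mu+\ell\alpha_i\ \longrightarrow\ \mu+\ell\alpha_i+k\alpha_j
\ \longrightarrow\ \mu+k\alpha_j .
\]
The starting point lies in $\omega+Q_{j-1}\subseteq\Omega$. By~\eqref{move},
both steps stay in $\Omega$ provided that
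\[
\mu_j+c_{ij}\ell\neq0\qquad\text{and}\qquad\mu_i+2\ell+kc_{ji}\neq0
\]
in $\ZZ/(q-1)\ZZ$. The first condition excludes at most three values of
$\ell$, and the second at most two. Since $q-1\geq6$, some $\ell$ satisfies
both. This completes the induction.

The rows of the Cartan matrix generate a subgroup of $\ZZ^r$ of index
$\det(c_{ij})$, which is at most $r+1$~\cite[Section 13.1]{Humphreys}; the
precise value affects only the constant. Reduction modulo $q-1$ cannot
increase the index, so $\dim V\geq|Q_r|\geq(q-1)^r/(r+1)$.
\end{proof}

\section{Eigenvalues and colorings}\label{sec-color}

The next inequality is derived in~\cite[Lemma 2.2]{BMK} from Gowers' theorem.
We prove it directly, by combining Hoffman's ratio argument with the
multiplicity argument of Sarnak and Xue~\cite{SX}, which also
underlies~\cite{Gowers}.

\begin{lemma}\label{spectral}
Let $\rG$ be a finite group whose non-trivial complex representations all
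have dimension at least $D$, and let $S=S^{-1}$ be a non-empty subset of
$\rG\setminus\{\Id\}$. Then $\chi(\Cay(\rG,S))^2\geq D|S|/|\rG|$.
\end{lemma}

\begin{proof}
The adjacency matrix $M$ is symmetric and non-zero with trace zero, so its
least eigenvalue $\lambda$ is negative. The $\lambda$-eigenspace is invariant
under left translations. It contains no non-zero constant function, since
constants have eigenvalue $|S|$. It is thus a non-trivial representation, and
\[
D\lambda^2\leq\tr M^2=|\rG||S|.
\]
Let $A$ be a largest color class in a coloring with
$\chi=\chi(\Cay(\rG,S))$ colors, and put $\delta=|A|/|\rG|\geq1/\chi$. The
function $f=1_A-\delta$ is orthogonal to the constants, and
$\|f\|^2=\delta(1-\delta)|\rG|\leq\delta|\rG|$. Since $A$ contains no edge,
\[
0=\langle M1_A,1_A\rangle=\delta^2|S||\rG|+\langle Mf,f\rangle
\geq\delta|\rG|\,\bigl(\delta|S|-|\lambda|\bigr).
\]
Hence $\chi^2\geq\delta^{-2}\geq|S|^2/\lambda^2\geq D|S|/|\rG|$.
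\end{proof}

We use the Lang--Weil estimate~\cite{LW} in its usual form over $\ZZ$, which
incorporates the Bertini--Noether theorem on reduction
modulo~$p$~\cite[Corollary 10.4.3]{FJ}. If $\bY$ is an affine scheme of
finite type over $\ZZ$ whose generic fiber is geometrically irreducible of
dimension $e$, then for all large primes $p$ and all powers $q$ of $p$,
\begin{equation}\label{LW}
|\bY(\FF_q)|=\bigl(1+O(q^{-1/2})\bigr)\,q^e,
\end{equation}
with an implied constant depending only on $\bY$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p$ be large. One of the polynomials defining $\tilde{\bS}$ takes a
non-zero integer value at $\Id$, so $\Id\notin\bS(\FF_q)$. By~\eqref{LW}, the
set $\bS(\FF_q)$ is non-empty. Apply Lemma~\ref{spectral} with the value of
$D$ given by Proposition~\ref{weights}, and then apply~\eqref{LW} to
$\tilde{\bS}$ and to $\GG$. This gives
\[
\chi(\G_{\GG,\bS}(\FF_q))^2
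\geq\frac{(q-1)^r}{r+1}\cdot\frac{|\tilde{\bS}(\FF_q)|}{|\GG(\FF_q)|}
=\bigl(1+O(q^{-1/2})\bigr)\frac{q^{r-m}}{r+1},
\]
where the implied constant depends only on $\GG$ and $\tilde{\bS}$. Since
$q\geq p$, the right-hand side is at least $q^{r-m}/(r+2)$ once $p$ is large
enough.
\end{proof}

\end{document}
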